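\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}

\title{K-correspondences and Measure Hyperbolicity:\\ Families of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
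Can a polydisc be mapped to a projective manifold with much larger Jacobian if the map is allowed to be multivalued? Voisin attached a pseudo-volume form $\Phi_X$ to a class of such maps, the K-correspondences, and conjectured that it is equivalent to the Kobayashi--Eisenman form $\Psi_X$.

We disprove this conjecture. Our main result is that $\Phi_X$ vanishes on a dense Zariski open set whenever $X$ is rationally swept out by abelian varieties, whichever smooth birational model is chosen. We apply it to a model of an abelian variety on which $\Psi_X$ is generically positive. It also follows that a projective manifold of maximal Albanese dimension is of general type if and only if $\Phi_X$ is generically positive.
\end{abstract}

\tableofcontents

\section{Introduction}

We first recall two intrinsic notions of volume on a complex manifold $X$ of dimension $n$; see \cite{VoiSurvey} for a survey. Write $\D$ for the unit disc and $\mathbf e$ for the standard generator of $\bigwedge^nT_0\D^n$.

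\begin{defn}
The \emph{Kobayashi--Eisenman pseudo-volume} of a nonzero $\xi\in\bigwedge^nT_xX$ is
\[
\Psi_X(\xi)=\inf\{|c|^{-2}:\ \phi:\D^n\to X\text{ holomorphic},\ \phi(0)=x,\ \det d\phi(\mathbf e)=c\,\xi\}.
\]
We call $X$ \emph{measure hyperbolic} if $\Psi_X$ is positive almost everywhere.
\end{defn}

\begin{defn}[Voisin \cite{VoiK}]\label{defK}
Let $\Sigma\subset\D^n\times X$ be a reduced closed analytic subset of pure dimension $n$, proper over $\D^n$, such that both projections $p_1,p_2$ are generically of rank $n$ on every component. It is a \emph{K-correspondence} if, on a desingularization $\widetilde\Sigma$, the ramification divisors satisfy $R_{p_1}\le R_{p_2}$. Equivalently, the Jacobian
\[
J_\Sigma=\det dp_2\circ(\det dp_1)^{-1}
\]
is holomorphic on $\widetilde\Sigma$. One defines $\Phi_X(\xi)$ as the infimum of $|c|^{-2}$ over all K-correspondences and all points of $\widetilde\Sigma$ above $(0,x)$ at which $J_\Sigma(\mathbf e)=c\,\xi$.
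\end{defn}

The graph of a nondegenerate holomorphic map is a K-correspondence, so $\Phi_X\le\Psi_X$. The graph of a meromorphic map need not be one: the inverse of a blow-up has unbounded Jacobian. The condition on ramification is what keeps the Schwarz lemma valid, and it gives the following extension of a theorem of Griffiths and Kobayashi--Ochiai.

\begin{thm}[Voisin \cite{VoiK}]\label{gentype}
If $X$ is a projective manifold of general type, then $\Phi_X$, and hence $\Psi_X$, is positive on a dense Zariski open set.
\end{thm}

\subsection{Motivations: the conjectures of Kobayashi and Voisin}

Kobayashi \cite{Kob} conjectured the converse for $\Psi_X$: a projective manifold that is not of general type should not be measure hyperbolic. This holds for surfaces, by Green--Griffiths \cite{GG} and Mori--Mukai \cite{MM}. Voisin introduced $\Phi_X$ because it is easier to bound from above. She proved that it vanishes for many Calabi--Yau manifolds, by iterating self-correspondences that dilate the volume form \cite{VoiK}. Dedieu \cite{Ded} extended her results to logarithmic pairs. The link with Kobayashi's problem was to be provided by the following conjecture; see also \cite[Problem 4]{VoiList}.

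\begin{conj}[Voisin \cite{VoiK,VoiSurvey}]\label{voisinconj}
For every projective manifold $X$ there is a constant $c>0$ such that $c\,\Psi_X\le\Phi_X\le\Psi_X$.
\end{conj}

Kobayashi's conjecture was very recently disproved in \cite{OkaLocus}. In \S6 of that paper it is observed that, on the counterexample, Conjecture \ref{voisinconj} is incompatible with a vanishing conjecture of Dedieu. This raises the question whether $\Phi_X$ follows $\Psi_X$ on such manifolds, or whether it still detects varieties of general type. The method of self-correspondences does not answer it, since vanishing on one model does not formally pass to a blow-up.

\subsection{Main results}

We prove two statements:
\begin{itemize}
\item[-] a vanishing theorem for $\Phi_X$ whose hypothesis is birationally invariant (Theorem \ref{thmA});
\item[-] a counterexample to Conjecture \ref{voisinconj} (Theorem \ref{thmB}).
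\end{itemize}

\subsubsection{Vanishing}

We say that a projective manifold $X$ is \emph{rationally swept out by abelian varieties} if there is a dominant rational map $\cA\dashrightarrow X$ with $\dim\cA=\dim X$, where $\cA\to Y$ is a projective abelian scheme of positive relative dimension over a smooth quasi-projective variety. The family need not be isotrivial, and $Y$ may be a point.

\begin{thm}\label{thmA}
If a projective manifold $X$ is rationally swept out by abelian varieties, then $\Phi_X=0$ on a dense Zariski open subset of $X$.
\end{thm}

\begin{cor}\label{coralb}
Let $X$ be a projective manifold of maximal Albanese dimension. If $X$ is not of general type, then $\Phi_X=0$ on a dense Zariski open set. Thus $X$ is of general type if and only if $\Phi_X$ is generically positive.
\end{cor}

The difficulty comes from the indeterminacy locus $Z\subset\cA$, which has codimension at least two. A general curve in a fibre misses $Z$, and so do its small translates. Integrating a linear form along these curves gives a multivalued map from $\C\times\D^{n-1}$ to $\cA\setminus Z$ with constant Jacobian, but with infinitely many sheets. We make the number of sheets finite by a quantitative Runge approximation. This creates unwanted ramification on distant sheets, which we cancel by shrinking the translations there. A rapidly decreasing plurisubharmonic function shows that the Jacobian at the centre loses only a bounded factor.

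\subsubsection{Comparison}

\begin{thm}\label{thmB}
There is a projective manifold $X$ with a birational morphism to an abelian variety such that, at every point outside the exceptional divisor,
\[
\Psi_X>0\qquad\text{and}\qquad\Phi_X=0.
\]
In particular Conjecture \ref{voisinconj} is false.
\end{thm}

\begin{rem}
The new assertion in Theorem \ref{thmB} is the vanishing. That measure hyperbolic projective manifolds need not be of general type is due to \cite{OkaLocus}. We construct an example of the shape we need in \S\ref{sec4}, so that our proof does not depend on that paper. We make no attempt to minimize its dimension.
\end{rem}

\subsection{Plan of the paper}

In \S\ref{sec2} we explain how we produce K-correspondences and recall two tools from complex analysis. In \S\ref{sec3} we prove Theorem \ref{thmA} and Corollary \ref{coralb}. In \S\ref{sec4} we construct the manifold of Theorem \ref{thmB}; that section uses \S\ref{sec3} only in its last lines.

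\section{General background}\label{sec2}

\subsection{Parametrized correspondences}

Finite maps are understood to be proper.

\begin{lem}\label{param}
Let $S$ be a reduced irreducible complex space of dimension $n$, let $f:S\to\D^n$ be finite, and let $G:S\to X$ be holomorphic. Suppose that $\det dG\circ(\det df)^{-1}$ is locally bounded on $S$, and that $f$ and $G$ are local isomorphisms at a smooth point $\sigma\in f^{-1}(0)$. Then
\[
\Phi_X\big(\det dG_\sigma\circ(\det df_\sigma)^{-1}(\mathbf e)\big)\le1.
\]
\end{lem}

\begin{proof}
The map $(f,G)$ is finite. Its image $\Sigma$ is therefore an irreducible closed analytic set of dimension $n$, proper over $\D^n$, and $J_\Sigma$ is locally bounded on it. Hence $J_\Sigma$ is holomorphic on $\widetilde\Sigma$. One local branch of $\Sigma$ is the graph of the germ $G\circ f^{-1}$ defined by $\sigma$. So both projections are generically of rank $n$, and we evaluate $J_\Sigma$ at a point of $\widetilde\Sigma$ lying over the centre of this branch.
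\end{proof}

\subsection{Holomorphic functions with prescribed growth}

We use H\"ormander's estimate in the following form, see \cite[Ch.~VIII, \S6]{Dem}. The K\"ahler metric need not be complete.

\begin{thm}\label{hormander}
Let $(M,\omega)$ be a Stein K\"ahler manifold and $L$ a hermitian line bundle whose curvature form satisfies $\Theta(L)+\operatorname{Ric}\omega\ge\omega$. For every $\bar\partial$-closed square integrable $L$-valued $(0,1)$-form $\eta$ there is a section $v$ with $\bar\partial v=\eta$ and $\|v\|_{L^2}\le\|\eta\|_{L^2}$.
\end{thm}

The next lemma goes back to Bremermann \cite{Bre}.

\begin{lem}\label{bremermann}
Let $H$ be a continuous plurisubharmonic function on a Stein manifold $W$, let $K\subset W$ be compact, and let $x\in K$. There are $j\ge1$ and $F\in\mathcal O(W)$ with $|F|\le e^{jH}$ on $K$ and $|F(x)|\ge e^{j(H(x)-2)}$.
\end{lem}

\begin{proof}
On $W\times\C$ the function $|u|e^{H(w)}$ is plurisubharmonic. It is at most $1$ on $K'=\{w\in K,\ |u|\le e^{-H(w)}\}$ and equals $e$ at $p=(x,e^{1-H(x)})$. Holomorphic and plurisubharmonic hulls agree on a Stein manifold \cite[\S5.2]{Hor}. So some holomorphic function $\sum_jF_j(w)u^j$ has modulus at most $1$ on $K'$ and more than $2$ at $p$. Cauchy's inequalities give $|F_j|\le e^{jH}$ on $K$. If $|F_j(x)|<e^{j(H(x)-2)}$ for all $j\ge1$, the modulus at $p$ would be at most $\sum_{j\ge0}e^{-j}<2$.
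\end{proof}

\section{K-correspondences along curves}\label{sec3}

In this section we prove the following local statement, from which Theorem \ref{thmA} follows quickly. Let $\B\subset\C^s$ be a ball centred at $0$, where $s\ge0$.

\begin{thm}\label{local}
Let $\cA\to\B$ be a holomorphic family of abelian varieties of dimension $g\ge2$. Let $\cC\subset\cA$ be a smooth proper family of connected curves over $\B$ such that $\pi_1(\cC_0)\to\pi_1(\cA_0)$ is surjective. Let $U\subset\cA$ be an open neighbourhood of $\cC_0$, and let $\mu:U\to X$ be a holomorphic map which is a local isomorphism at a point $x\in\cC_0$. Then $\Phi_X$ vanishes at $\mu(x)$.
\end{thm}

\subsection{Set-up}\label{setup}

We shrink $\B$ freely in this subsection, and assume that all data extend to a neighbourhood of $\overline\B$. Write $\cA$ as the quotient of $\C^g\times\B$ by the translations
\[
(z,b)\mapsto(z+\lambda(b),b),\qquad\lambda\in\Z^{2g},
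\]
where $\lambda(b)$ is holomorphic in $b$ and additive in $\lambda$. Let $\widetilde\cC\subset\C^g\times\B$ be the preimage of $\cC$. We may assume that $x$ is the image of $(0,0)$, and we also write $x$ for this lift.

The invariant forms generate the canonical bundle of $\cC_0$. By Bertini's theorem we may therefore choose the linear coordinates so that the relative form $\alpha=dz_1|_{\cC/\B}$ has simple zeros on $\cC_0$ and does not vanish at $x$. Its zero divisor $D$ is then a disjoint union of sections. After scaling $z$ and shrinking $\B$, we have
\[
|\lambda(b)|>10,\qquad|\lambda(b)-\lambda(b')|\le\tfrac14|\lambda(b)|\qquad(\lambda\ne0,\ b,b'\in\B).
\]
We also fix $r>0$ such that $\cC+w\subset U$ for all $w\in r\D^g$.

Choose a section $E$ of $\cC$ and a neighbourhood $V\simeq\{|\zeta|<1\}\times\B$ of $E=\{\zeta=0\}$ whose closure misses $D$. The bundle $\mathcal O(E)$ has positive degree on the fibres, so it has a hermitian metric whose curvature $\omega$ is a K\"ahler form on $\cC$. Objects on $\cC$ keep their names when pulled back to a covering. The letters $C,c$ denote positive constants that depend only on the data fixed so far.

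For a $(1,0)$-form $\eta$ put $[\eta]=i\eta\wedge\bar\eta$. Put $[dz]=\sum_j[dz_j]$ and $\beta=\sum_j[db_j]$. Let $\alpha_j$ be smooth $(1,0)$-forms on $\cC$ that agree with $dz_j$ on the fibres. Translation by $\lambda$ changes $dz$ by $d\lambda(b)$, so
\[
[dz_j-\alpha_j]\le C(1+|z|^2)\beta\qquad\text{on }\widetilde\cC.
\]
Since $\sum_j[\alpha_j]+\beta$ is comparable to $\omega$, we get
\begin{equation}\label{compare}
\begin{gathered}
{}[dz]\le C(\omega+|z|^2\beta),\qquad\omega\le C\big([dz]+(1+|z|^2)\beta\big),\\
[\alpha_1]\le C\big([dz_1]+(1+|z|^2)\beta\big).
\end{gathered}
\end{equation}
Finally, for a fixed bounded subset of $\widetilde\cC$, the condition on the periods shows:
\begin{equation}\label{cells}
\text{each of its translates that meets }\{|z|\le\rho\}\text{ lies in }\{|z|\le\tfrac54\rho+C\}.
\end{equation}

\subsection{A plurisubharmonic barrier}

The function $z_1$ is not proper on $\widetilde\cC$. The following lemma says that its distant sheets are negligible for potential theory.

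\begin{lem}\label{barrier}
There is $\ep>0$ with the following property. For every $R\ge1$ there are $c_R>0$ and a smooth negative plurisubharmonic function $\psi$ on
\[
\Omega_R=\{(z,b)\in\widetilde\cC:\ |z_1|<R,\ |b|<\ep\}
\]
such that $\psi(x)\ge-1$ and $\psi\le-c_R|z|^4$.
\end{lem}

\begin{proof}
Let $T\ge1$ be a large parameter, and set $\tau=\log(T^2+|z|^2)$ and $\theta=e^{-\tau}[dz]$. With constants independent of $T$,
\begin{equation}\label{tau}
0\le\ddb\tau\le\theta,\qquad[\partial\tau]\le\theta,\qquad\theta\le C(e^{-\tau}\omega+\beta).
\end{equation}
The null vectors of $[\alpha_1]+\beta$ on $\cC$ are the vertical vectors at the points of $D$. Choose a smooth function $\gamma$ on $\cC$ with $\ddb\gamma>\omega$ on these vectors. By compactness and \eqref{compare},
\[
\ddb\gamma\ge\omega-C([\alpha_1]+\beta)\ge\omega-C[dz_1]-Ce^\tau\beta.
\]
The Leibniz rule, the Cauchy--Schwarz inequality and \eqref{tau} now give
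\begin{align*}
\ddb(\gamma e^{-\tau})&\ge e^{-\tau}\big(\ddb\gamma-\tfrac12\omega-C\theta\big)\\
&\ge\tfrac12e^{-\tau}\omega-CT^{-2}[dz_1]-C\beta-CT^{-2}\theta.
\end{align*}
Hence, for a suitable constant $C_0$ and all large $T$, the function
\[
\phi_0=\gamma e^{-\tau}+C_0(T^{-2}|z_1|^2+|b|^2)
\]
satisfies $\ddb\phi_0\ge c\,\theta$, with $c$ independent of $T$. On $\Omega_R$ we have $|\phi_0|\le C(R^2T^{-2}+\ep^2)$. Take $\ep$ small, independently of $R$, and then $T$ large in terms of $R$. Then $\phi=100\phi_0/c-\frac12$ satisfies
\[
-1\le\phi\le0,\qquad\ddb\phi\ge100\,\theta\qquad\text{on }\Omega_R.
\]
For $u=2\tau-\frac12e^\phi$ we obtain
\[
\ddb u+[\partial u]\le2\theta-\tfrac12e^\phi\big(100\,\theta+[\partial\phi]\big)+8\theta+\tfrac12e^{2\phi}[\partial\phi]\le0.
\]
So $\psi=-T^{-4}e^u$ is plurisubharmonic. It has the required properties with $c_R=e^{-1/2}T^{-4}$.
\end{proof}

\subsection{Approximation on a finite cover}

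For an integer $N\ge1$ let $\cC_N=\widetilde\cC/N\Z^{2g}$. This is an \'etale cover of $\cC$ of degree $N^{2g}$, and its fibres over $\B$ are connected by the hypothesis on $\pi_1$. The set $\{|z|<5N\}\subset\widetilde\cC$ embeds in $\cC_N$, and we regard it as an open subset of $\cC_N$. We write $d'$ for the differential along the fibres.

\begin{prop}\label{runge}
There are $\ep,C_1>0$ such that for all large $N$ there is a holomorphic map $t:\cC_N|_{\{|b|<\ep\}}\to\mathbb P^1$, nonconstant on every fibre, with $t(x)=0$ and the following properties.
\begin{enumerate}
\item[(1)] On $\{|t|<N\}$ the function $q=d't/\alpha$ is holomorphic and $|q|\le e^{C_1N^2}$.
\item[(2)] On $\{|z|\le N\}$ we have $|t-z_1|\le1$ and $|q-1|\le\frac12$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a lift of $V$ to $\cC_N$ \emph{distant} if it misses $\{|z|\le2N\}$. By \eqref{cells}, the other lifts lie in $\{|z|<3N\}$ when $N$ is large. Let $E_*$ be the union of the lifts of $E$ contained in distant lifts of $V$. It is not empty, and it will be the polar set of $t$.

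\medskip\noindent\emph{Step 1: the weight.}
Let $\ell_E\ge0$ be a regularized maximum of $0$ and $-\log|4\zeta|^2$, supported in $\{|\zeta|\le\frac12\}$ and extended by zero to $\cC\setminus E$. It is plurisubharmonic. If $s_E$ is the canonical section of $\mathcal O(E)$, then $\ell=-\log\|s_E\|^2-\ell_E$ is smooth on $\cC$, and $\ddb(\ell+\ell_E)=\omega$ off $E$. On $\cC_N\setminus E_*$, let $\ell_*$ be equal to $\ell_E$ on the distant lifts of $V$ and to $0$ elsewhere.

Let $\vartheta\in[0,1]$ be a fixed smooth function of $|z|/N$ which is $0$ for $|z|\le3N$ and $1$ for $|z|\ge4N$, extended by $1$ to $\cC_N$. On its support $\ell_*=\ell_E$. By \eqref{compare}, both $[\partial\vartheta]$ and $\pm\ddb\vartheta$ are at most $C(N^{-2}\omega+\beta)$. Therefore
\[
\ddb(\vartheta\ell+\ell_*)\ge\vartheta\omega-C(N^{-1}\omega+N\beta).
\]
Let $\varphi_0=N^2\rho(|z|^2/N^2)$, extended by a constant to $\cC_N$, where $\rho$ is smooth and nondecreasing, $\rho(u)=u$ for $u\le16$, and $\rho$ is constant for $u\ge20$. Again by \eqref{compare},
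\[
\ddb\varphi_0\ge c\,\omega-CN^2\beta\ \text{ on }\{|z|\le4N\},\qquad\ddb\varphi_0\ge-C(\omega+N^2\beta)\ \text{ on }\cC_N.
\]
Fix a hermitian metric on the bundle $L=\mathcal O(-2D)$ over $\cC$. Choose a large integer $k$, then a large integer $m$, then a large constant $C_2$, all independent of $N$. For large $N$ the function
\[
\varphi=k\varphi_0+m(\vartheta\ell+\ell_*)+C_2N^2|b|^2
\]
is then strictly plurisubharmonic on $M=\cC_N\setminus E_*$ and satisfies
\[
\ddb\varphi+\Theta(L)+\operatorname{Ric}\omega\ge\omega.
\]
Since $\varphi\to+\infty$ along $E_*$ and $\cC_N$ is proper over the ball $\B$, the manifold $M$ is Stein.

\medskip\noindent\emph{Step 2: the function.}
Choose a smooth function on $\widetilde\cC$ with bounded support whose translates add up to $1$, and which is locally constant above a fixed neighbourhood of $D$. Let $\chi$ be the sum of those translates whose support meets $\{|z|\le2N\}$. Then $\chi=1$ on that set, $\chi$ is supported in $\{|z|<3N\}$, and $\chi$ and $d\chi$ are bounded independently of $N$. Let $\chi_0(\zeta)$ have compact support in $\D$ and equal $1$ for $|\zeta|\le\frac12$. Put
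\[
t_0=\chi z_1+\sum_{\text{distant lifts of }V}\chi_0(\zeta)\,\zeta^{-m-1}.
\]
On $M$ the form $\bar\partial t_0$ is $O(N)$, and it vanishes above a fixed neighbourhood of $D$. It is thus an $L$-valued form of size $O(N)$. It also vanishes on $\{|z|<2N\}$, so $\varphi\ge4kN^2-C$ on its support. Theorem \ref{hormander} gives a section $v$ of $L$ with $\bar\partial v=\bar\partial t_0$. Viewed as a function, it satisfies
\begin{equation}\label{L2}
\int_M|v|^2e^{-\varphi}\,\omega^{s+1}\le N^Ce^{-4kN^2}.
\end{equation}
The function $t=t_0-v$ is holomorphic on $M$. Near each component of $D$, the function $t_0$ is a constant multiple of $z_1$, possibly zero, and $v$ is holomorphic and vanishes to order two. So $q=d't/\alpha$ is holomorphic on $M$.

\medskip\noindent\emph{Step 3: the estimates.}
Choose $\ep$ with $\{|b|\le2\ep\}\subset\B$ and $4C_2\ep^2\le\frac34k$. We apply Cauchy's inequalities in charts of fixed size lifted from $\cC$, and near $D$ we bound quotients by $\alpha$ using the maximum principle. All pointwise bounds below are for $|b|<\ep$.

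On $\{|z|<\frac32N,\ |b|<2\ep\}$ the function $v=z_1-t$ is holomorphic and $\varphi\le3kN^2$. By \eqref{L2} and \eqref{cells}, both $t-z_1$ and $q-1$ are $O(e^{-N})$ on $\{|z|\le N\}$.

Everywhere we have $\varphi\le CN^2+m\ell_*$. Hence $|q|\le e^{CN^2}$ outside the sets $\{|\zeta|<\frac14\}$ of the distant lifts. On a distant lift, \eqref{L2} shows that $a=\zeta^m(t-\zeta^{-m-1})$ has $L^2$ norm at most $e^{CN^2}$. So $a$ extends holomorphically across $\zeta=0$, and
\[
t=\zeta^{-m-1}(1+\zeta a),\qquad|a|+|\partial a/\partial\zeta|\le e^{CN^2}\quad\text{for }|\zeta|\le\tfrac14.
\]
Thus $t$ extends to a holomorphic map to $\mathbb P^1$ with polar set $E_*$, and it is nonconstant on the fibres. Moreover $|t|<N+1$ forces $|\zeta|\ge e^{-C'N^2}$ for a constant $C'$, and then $|q|\le e^{C_1N^2}$ for a constant $C_1$. Subtracting $t(x)=O(e^{-N})$ from $t$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

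Fix $\ep$ small enough for both Lemma \ref{barrier} and Proposition \ref{runge}. Fix $\delta>0$ such that the closure of $\delta\D^s$ lies in $\{|b|<\ep\}$. Let $R\ge1$ be arbitrary, and let $\psi$ be the barrier on $\Omega_{R+2}$. Since $\psi$ decreases like $-|z|^4$, we can choose $N>R+1$ so large that Proposition \ref{runge} applies and
\[
\psi<-C_1N^2\qquad\text{where }|z|\ge N/2.
\]
The map $(t,b)$ is finite, so
\[
W=\{|t|<R+1,\ |b|<\ep\}\subset\cC_N
\]
is Stein, and $W'=\{|t|<R,\ b\in\delta\D^s\}$ is relatively compact in $W$. By Proposition \ref{runge}(2), $W\cap\{|z|\le N\}\subset\Omega_{R+2}$. Define
\[
H=\begin{cases}\max(\psi,-C_1N^2)&\text{on }W\cap\{|z|<N\},\\-C_1N^2&\text{elsewhere on }W.\end{cases}
\]
This function is continuous and plurisubharmonic, and $H(x)\ge-1$. The two parts of Proposition \ref{runge} give $e^H|q|\le2$ on $W$.

Take $F$ and $j$ from Lemma \ref{bremermann} with $K=\overline{W'}$, and choose $h_0$ with $h_0^j=F(x)$. Let $W''$ be the irreducible component through $(x,h_0)$ of
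\[
\{(w,h)\in W'\times\C:\ h^j=F(w)\}.
\]
It is finite over $W'$ and \'etale at $(x,h_0)$. We have $|h_0|\ge e^{-3}$, and the holomorphic function $\kappa=hq/2$ satisfies $|\kappa|\le1$ on $W''$.

On $S=W''\times\D^{g-1}$, with coordinates $y=(y_2,\dots,y_g)$ on the second factor, define
\[
f(w,h,y)=\Big(\frac{t(w)}R,\ y,\ \frac{b(w)}\delta\Big),\qquad
G(w,h,y)=\bar w+r\,(0,\kappa y_2,y_3,\dots,y_g),
\]
where $\bar w$ is the image of $w$ in $\cC$. Then $f:S\to\D^n$ is finite, where $n=g+s$, and $G$ takes values in $U$.

The nowhere vanishing form $\Omega=dz_1\wedge\dots\wedge dz_g\wedge db$ descends to $\cA$. Here $db$, and $dy$ below, denote the top exterior products. Wedging with $\alpha\wedge db$ kills every $1$-form coming from $W''$. Therefore
\[
G^*\Omega=r^{g-1}\kappa\,\alpha\wedge dy\wedge db=\tfrac12r^{g-1}h\,dt\wedge dy\wedge db.
\]
With respect to $\Omega$, the Jacobian $\det dG\circ(\det df)^{-1}$ is thus the holomorphic function $\frac12r^{g-1}\delta^sR\,h$. At $\sigma=(x,h_0,0)$ we have $f(\sigma)=0$ and $G(\sigma)=x$. Both maps are local isomorphisms there, since $\alpha$, $q$ and $h$ do not vanish.

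Let $\xi\in\bigwedge^nT_x\cA$ be dual to $\Omega$. Lemma \ref{param}, applied to $f$ and $\mu\circ G$, gives
\[
\Phi_X(\det d\mu(\xi))\le\big(\tfrac12e^{-3}r^{g-1}\delta^sR\big)^{-2}.
\]
Neither $r$ nor $\delta$ depends on $R$, so the left side is zero. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{coralb}}\label{proofA}

Let $\mu:\cA\dashrightarrow X$ sweep out $X$, and let $g$ be the relative dimension of $\cA\to Y$. The indeterminacy locus $Z$ of $\mu$ has codimension at least two. Consider the points $x\in\cA\setminus Z$ at which $\mu$ is \'etale and whose fibre $\cA_y$ meets $Z$ in codimension at least two. They form a dense Zariski open set, whose image is dense and Zariski open in $X$. We show that $\Phi_X$ vanishes at $\mu(x)$ for each such $x$.

If $g=1$, the fibres near $\cA_y$ miss $Z$. Their uniformization gives a holomorphic map $\C\times\D^{n-1}\to X$ which is \'etale at a preimage of $\mu(x)$. So even $\Psi_X$ vanishes there.

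If $g\ge2$, embed $\cA$ in $\mathbb P^M\times Y$, locally over $Y$. A general linear subspace of codimension $g-1$ through $x$ cuts $\cA_y$ transversally in a smooth curve that misses $Z$. By the Lefschetz theorem this curve is connected and its fundamental group surjects onto $\pi_1(\cA_y)$. The same subspace cuts out a smooth family of curves over a small ball around $y$. Theorem \ref{local} applies, with $U$ the complement of $Z$. This proves Theorem \ref{thmA}.

Now let $X$ have maximal Albanese dimension. By Stein factorization it is birational to a normal variety $X'$ that is finite over a subvariety of an abelian variety. By \cite[Thm.~13]{Kaw}, a finite \'etale cover of $X'$ is the product of an abelian variety and a variety whose dimension is the Kodaira dimension of $X$. If $X$ is not of general type, the abelian factor has positive dimension and Theorem \ref{thmA} applies. The converse is Theorem \ref{gentype}. \hfill\qedsymbol

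\begin{rem}
We do not prove the converse of Theorem \ref{gentype} for $\Phi_X$ in general. The proof of Theorem \ref{local} needs one direction, here $y_2$, in which the curves move without changing their complex structure. We do not know such families on a general simply connected Calabi--Yau manifold.
\end{rem}

\section{Holomorphic maps with large Jacobian}\label{sec4}

In this section we show that single-valued maps behave in the opposite way.

\begin{thm}\label{meets}
There are an abelian variety $A=\C^n/\Lambda_A$, finitely many smooth subvarieties of codimension two in $A$, and a constant $J_0$ with the following property. If $F:\D^n\to\C^n$ is holomorphic and $|\det DF(0)|>J_0$, then the induced map to $A$ meets one of these subvarieties transversally at some point.
\end{thm}

We find a long thin piece of surface in the image of $F$, show that it passes very close to one of the subvarieties, and conclude by transversality. A qualitative form of this density and transversality argument appears in \cite[\S3.2]{BU}. The effect of blowing up on dense lines in abelian varieties was studied by Winkelmann \cite{Win}. All exterior products below are taken over $\C$.

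\subsection{Long segments of complex lines}

\begin{lem}\label{dioph}
There are an abelian threefold $B$ and $c_0>0$ such that the lattice $\Lambda\subset\C^6$ of $B^2$ has the following property. If $\lambda_1,\lambda_2,\lambda_3\in\Lambda$ are linearly independent over $\R$ and have norm at most $H$, where $H\ge2$, then $\|\lambda_1\wedge\lambda_2\wedge\lambda_3\|\ge H^{-c_0}$.
\end{lem}

\begin{proof}
Let $B=\C^3/(\Z^3+\tau\Z^3)$ with $\tau$ symmetric and $\operatorname{Im}\tau>0$. Choose the six entries of $\tau$ successively to be algebraic, each of degree at least $4$ over the field generated by the previous ones.

Three independent periods of $B$ are the columns of $P+\tau Q$, where $P,Q$ are integer matrices with $\ker P\cap\ker Q=0$. We claim that $\det(P+\tau'Q)$ is not identically zero for symmetric $\tau'$. The image of $Q$ and the annihilator of $P(\ker Q)$ have the same dimension. So some symmetric bilinear form $\tau_0$ pairs them perfectly: extend a basis of their intersection to bases of both, and make these bases dual. Then $P+u\tau_0Q$ is invertible for large $u$. As the determinant has integer coefficients and degree at most $3$, it does not vanish at $\tau$. Hence the real span of three periods of $B$ never contains a complex line.

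Projecting to the factors, we see that the same holds for $B^2$. So $\lambda_1,\lambda_2,\lambda_3$ are independent over $\C$, and one of their $3\times3$ minors is nonzero. This minor lies in a fixed number field, has bounded denominator, and has conjugates $O(H^3)$. Taking its norm gives the bound.
\end{proof}

We fix this $B$ from now on.

\begin{lem}\label{dense}
There is $a\ge1$ such that, for all small $\eta>0$ and every unit vector $\xi\in\C^6$, there is a real subspace $P\subset\C^6$ of dimension $4$ whose unit ball lies within distance $\eta$ of
\[
\{u\xi:\ u\in\C,\ |u|\le\eta^{-a}\}+\Lambda.
\]
\end{lem}

\begin{proof}
By the pigeonhole principle, for every $e\in\C^6$ there are an integer $1\le j\le\eta^{-O(1)}$ and $\lambda\in\Lambda$ with $|\lambda-je|\le\eta$. Taking $e=\xi$ and $e=i\xi$ gives $\lambda_1,\lambda_2$, which span a real plane $P_0$. Lemma \ref{dioph}, with a third vector from a fixed basis of $\Lambda$, gives $\|\lambda_1\wedge\lambda_2\|\ge\eta^{O(1)}$. So the largest angle between the real planes $P_0$ and $\C\xi$ is at least $\eta^{O(1)}$. Hence some $e\in\C\xi$ of norm at most $\eta^{-O(1)}$ is at distance $1$ from $P_0$. The pigeonhole principle for this $e$ gives $\lambda_3\notin P_0$.

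Write $\lambda_k=u_k\xi+\nu_k$ with $\nu_k\perp\xi$. Then $|u_k|\le\eta^{-O(1)}$ and $|\nu_k|\le\eta$. Expanding $\lambda_1\wedge\lambda_2\wedge\lambda_3$ and using Lemma \ref{dioph}, we find $k,l$ with $\|\nu_k\wedge\nu_l\|\ge\eta^{O(1)}$. Put $P=\C\xi+\R\nu_k+\R\nu_l$. A vector in the unit ball of $P$ has coefficients at most $\eta^{-O(1)}$. Rounding the last two to integers moves it by at most $\eta$, and $\nu_k\equiv-u_k\xi$, $\nu_l\equiv-u_l\xi$ modulo $\Lambda$.
\end{proof}

\begin{lem}\label{net}
There are smooth subvarieties $Z_1,\dots,Z_p\subset B^2$ of codimension two with the following property. Given $x\in B^2$, a real $4$-plane $P\subset\C^6$ and a complex $2$-plane $\Pi\subset\C^6$, there are $k$ and $w\in P$ with $|w|<1$ such that $x+w\in Z_k$ and $T_{x+w}Z_k$ is complementary to both $P$ and $\Pi$.
\end{lem}

\begin{proof}
In suitable complex linear coordinates $P$ is $\C^2$, $\C\oplus\R^2$ or $\R^4$. So some complex linear map $\C^6\to\C^2$ is injective on $P$, and a general one is injective on both $P$ and $\Pi$. By Bertini's theorem its kernel is the tangent space at $x$ of a smooth complete intersection. By the implicit function theorem this subvariety works for all triples near $(x,P,\Pi)$. The space of triples is compact.
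\end{proof}

\subsection{Thin surfaces}

Put $\ep=1/(24a)$, with $a$ from Lemma \ref{dense}.

\begin{prop}\label{thin}
For every $M\ge1$ there is $L_0$ with the following property. Let $L\ge L_0$, and let $G$ be a holomorphic map from the ball of radius $\rho=L^{-\ep}$ in $\C^2$ to $\C^6$. Suppose that $DG(0)$ has singular values $L\ge\sigma\ge L^{-\ep}$, and that on the whole ball
\[
\|DG\|\le ML,\qquad\|{\textstyle\bigwedge^2}DG\|\le ML\sigma.
\]
Then the induced map to $B^2$ meets some $Z_k$ transversally.
\end{prop}

\begin{proof}
It suffices to treat a sequence of such maps with $L\to\infty$, and we may pass to subsequences. After a unitary change of variables, the partial derivatives of $G$ at $0$ are $L\xi_1$ and $\sigma\xi_2$, with $\xi_1,\xi_2$ orthonormal.

We first straighten $G$. Replace the first coordinate by $u=L^{-1}\langle G-G(0),\xi_1\rangle$, and call the second one $v$. This change of variables has derivative bounded by $M+1$, and equal to the identity at $0$. So it has an inverse with bounded derivative on a bidisc of radius $c\rho$, with $c>0$ depending only on $M$. In the new coordinates, contracting $\partial_uG\wedge\partial_vG$ with $\xi_1$ gives $L\,\partial_vG$. Hence $\partial_uG=O(L)$ and $\partial_vG=O(\sigma)$. On the bidisc of half the radius, Cauchy's inequalities give
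\begin{equation}\label{taylor}
G(u,v)=G(0)+Lu\,\xi_1+\sigma v\,\xi_2+O\Big(\frac{L|u|^2+\sigma|v|(|u|+|v|)}\rho\Big).
\end{equation}

Put $r=L^{-3\ep}$. Apply Lemma \ref{dense} to $\xi_1$ with $\eta=r^2$, so that $\eta^{-a}=L^{1/4}$, and let $P$ be the resulting plane. After translating by $\Lambda$, we may assume that $G(0)$, $P$, $\xi_1$ and $\xi_2$ converge. Apply Lemma \ref{net} to the limit of $(G(0),P,\C\xi_1+\C\xi_2)$. The implicit function theorem gives an index $k$ and vectors $w\in P$ with $|w|<1$ such that the points $z=G(0)+w$ lie above $Z_k$ and converge to a point $z_\infty$. The tangent space of $Z_k$ at $z_\infty$ is complementary to the limit of $\C\xi_1+\C\xi_2$.

Choose $|u_0|\le L^{1/4}$ and $\lambda\in\Lambda$ with $|u_0\xi_1+\lambda-w|\le r^2$. For $\zeta\in\D^2$ substitute
\[
u=(u_0+r\zeta_1)/L,\qquad v=r\zeta_2/\sigma.
\]
Then $u=O(L^{-3/4})$ and $v=O(L^{-2\ep})$ are both $o(\rho)$. The error in \eqref{taylor} is $O(L^{-1/2+\ep})+o(r)=o(r)$. Thus, uniformly in $\zeta$,
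\[
G(u,v)+\lambda=z+r\big(\zeta_1\xi_1+\zeta_2\xi_2+o(1)\big).
\]
Let $\chi$ be a submersion to $\C^2$ defining the preimage of $Z_k$ near $z_\infty$. The holomorphic maps $\zeta\mapsto r^{-1}\chi(G(u,v)+\lambda)$ converge uniformly on $\D^2$ to a linear isomorphism. For large $L$ they therefore have a nondegenerate zero.
\end{proof}

\subsection{Proof of Theorem \ref{meets}}

We locate a suitable surface by the classical doubling argument behind the lemmas of Borel and Brody.

\begin{lem}\label{doubling}
Let $\theta>0$, and let $Q$ be a holomorphic map from a ball $B(z_0,\rho_0)$ to a finite-dimensional normed space, with $6\|Q(z_0)\|^{-\theta}<(1-2^{-\theta})\rho_0$. There is a point $z$ such that $p=\|Q(z)\|\ge\|Q(z_0)\|$, the ball $B(z,p^{-\theta})$ lies in $B(z_0,\rho_0)$, and $p/2\le\|Q\|\le2p$ on $B(z,p^{-\theta})$.
\end{lem}

\begin{proof}
Start at $z=z_0$. As long as $B(z,6\|Q(z)\|^{-\theta})$ contains a point where $\|Q\|>2\|Q(z)\|$, move to that point. The radii decrease geometrically, so all these balls lie in a fixed compact subset of $B(z_0,\rho_0)$, and the process stops. On the last ball $\|Q-Q(z)\|\le3p$. By the Schwarz lemma, $\|Q-Q(z)\|\le p/2$ on $B(z,p^{-\theta})$.
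\end{proof}

Let $A=B^m$ with $n=3m\ge1+4/\ep$. As our subvarieties we take the $\pi^{-1}(Z_k)$, where $\pi:B^m\to B^2$ runs over the projections to two distinct factors. Let $F:\D^n\to\C^n$ be holomorphic, put $J=\det DF$, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $DF$. Assume that $|J(0)|$ is large. We apply Lemma \ref{doubling} three times, with exponents
\[
\theta_1=\frac{\ep}{32(n+1)},\qquad\theta_2=\frac\ep{16},\qquad\theta_3=\frac\ep4.
\]

First take $Q=J\cdot DF$ on the unit ball. We get a large number $p_1$ and a ball of radius $p_1^{-\theta_1}$ on which $|J|\sigma_1\ge p_1/2\ge1$. Since $|J|\le\sigma_1\sigma_2^{n-1}$, on this ball
\begin{equation}\label{sing}
\sigma_1\ge(p_1/2)^{1/(n+1)},\qquad\sigma_2\ge\sigma_1^{-2/(n-1)}\ge\sigma_1^{-\ep/2}.
\end{equation}
As $\theta_2/(n+1)=2\theta_1$, the lemma applies to $Q=DF$ on this ball. It gives a large number $p_2$ and a ball of radius $p_2^{-\theta_2}$ on which $p_2/2\le\sigma_1\le2p_2$. There, $\|\bigwedge^2DF\|=\sigma_1\sigma_2$ lies between $\sigma_1^{1/2}$ and $\sigma_1^2$. As $\theta_3/2=2\theta_2$, the lemma applies once more, to $Q=\bigwedge^2DF$.

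Let $z$ be the last point obtained, and let $\sigma_1,\sigma_2$ now denote the values at $z$. Then $\sigma_1$ is large, \eqref{sing} holds, and
\[
\|DF\|\le4\sigma_1,\qquad\|{\textstyle\bigwedge^2}DF\|\le2\sigma_1\sigma_2\qquad\text{on }B(z,\sigma_1^{-\ep/2}).
\]

Some coordinate $F_i$ has $\|dF_i(z)\|\ge\sigma_1/\sqrt n$. On the hyperplane $\ker dF_i(z)$ the map $DF(z)$ has norm at least $\sigma_2$. So $|dF_j(z)e_2|\ge\sigma_2/\sqrt n$ for some $j$ and some unit vector $e_2$ in this hyperplane. Let $e_1$ be a unit normal to the hyperplane, let $\pi$ be a projection that retains the coordinates $i$ and $j$, and put
\[
G(u,v)=\pi F(z+ue_1+ve_2).
\]
The singular values $L\ge\sigma$ of $DG(0)$ satisfy $\sigma_1/\sqrt n\le L\le\sigma_1$ and $L\sigma\ge\sigma_1\sigma_2/n$. For large $\sigma_1$ we have $L^{-\ep}\le\sigma_1^{-\ep/2}/n\le\sigma$. Proposition \ref{thin} applies with $M=4n$, and shows that $F$ meets some $\pi^{-1}(Z_k)$ transversally. \hfill\qedsymbol

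\subsection{End of the proof of Theorem \ref{thmB}}

Let $A$ be as in Theorem \ref{meets}. By Hironaka's theorem there is a birational morphism $\nu:X\to A$ from a projective manifold such that the ideal of each of the finitely many subvarieties becomes invertible on $X$.

If $\phi:\D^n\to X$ is holomorphic, the preimage under $\nu\circ\phi$ of each subvariety is locally defined by one equation. At a point of transversal intersection that preimage would be a nonempty submanifold of codimension two, which is impossible. Applying Theorem \ref{meets} to a lift of $\nu\circ\phi$, we find that its Jacobian at $0$ is at most $J_0$ in modulus. Hence
\[
\Psi_X\ge J_0^{-2}\,|\nu^*(dz_1\wedge\dots\wedge dz_n)|^2,
\]
and $\Psi_X$ is positive outside the exceptional divisor.

On the other hand, $\nu^{-1}:A\dashrightarrow X$ sweeps out $X$. It is an isomorphism from the complement of a closed subset of codimension at least two onto the complement of the exceptional divisor. By \S\ref{proofA}, $\Phi_X$ vanishes at every point of the latter. \hfill\qedsymbol

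\end{document}
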